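# The Guillemin boundary problem for the Monge–Ampère equation on arbitrary polytopes, with optimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Shen solved the Monge–Ampère equation with Guillemin boundary condition on simple polytopes for $C^\infty$ data. We solve it on every convex polytope for Dini continuous data. The solution differs from the Guillemin potential by a Lipschitz function, and the two Hessians are comparable. The Dini condition is sharp, and at non-simple vertices so is the Lipschitz regularity. At simple points, in all dimensions, we prove sharp Schauder regularity of every order and real analyticity up to the boundary.

## 1. Introduction

Let $P=\{l_1>0,\dots,l_N>0\}\subset\mathbb R^n$ be nonempty and bounded, with $l_i$ affine. Redundant inequalities are allowed. Let $u_0=\sum l_i\log l_i$ be the Guillemin potential. We study convex Alexandrov solutions $u\in C(\overline P)$ of
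$$\det D^2u=e^f\det D^2u_0\quad\text{in }P,\qquad v:=u-u_0. \tag{1}$$

A point $p\in\overline P$ is *simple* if the $l_i$ vanishing at $p$ have linearly independent differentials. By the Cauchy–Binet formula,
$$h_0:=\Big(\prod_i l_i\Big)\det D^2u_0=\sum_{|J|=n}\big(\det(Dl_j)_{j\in J}\big)^2\prod_{i\notin J}l_i .$$
On $\overline P$ this polynomial is positive exactly at the simple points. If all points are simple, (1) is therefore the usual equation $\det D^2u=h/\prod l_i$ with $h=e^fh_0>0$. The usual compatibility condition on $h$ says that $f$ vanishes at the vertices.

### Known results

For $n=2$ and smooth compatible $h$, Rubin [Ru] proved that $v$ is smooth away from the vertices, and Huang [H] proved smoothness at the vertices. Huang and Shen [HS, Theorem 1.1] treated simple polytopes in all dimensions: for smooth compatible $h>0$ and prescribed vertex values, there is a unique solution with $v\in C^\infty(\overline P)$. They also showed that this formulation has no solution on a non-simple polytope.

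For $n=2$ and $h\in C^\alpha$, Bayrami, Seyyedali and Talebi [BST] proved that $D^2u$ is comparable to $D^2u_0$ and that $v\in C^{1,\alpha}(\overline P)$, together with a weighted bound on $D^2v$. They leave $n\ge3$ open.

### New results

Call a solution of (1) *admissible* if $v$ has a modulus of continuity $o(t\log(1/t))$. A modulus $\omega$ is *Dini* if $\int_0^1\omega(t)\,dt/t<\infty$.

**Theorem A.** *Let $P$ be any polytope, and let $f$ have a Dini modulus of continuity $\omega$ on $\overline P$. An admissible solution exists if and only if $f$ vanishes at all vertices. In that case, for any real numbers $\gamma_p$ there is exactly one admissible solution with $u(p)=\gamma_p$ at each vertex $p$. It is $C^2$ in $P$, and*
$$|\nabla v|\le K,\qquad K^{-1}D^2u_0\le D^2u\le K D^2u_0\quad\text{in }P, \tag{2}$$
*where $K$ depends only on the $l_i$, $\omega$ and a bound for the $|\gamma_p|$.*

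At a simple point $p$, take affine coordinates $(x,y)\in\mathbb R^k\times\mathbb R^m$ centred at $p$, where $x_1,\dots,x_k$ are the $l_i$ vanishing at $p$. The *lift* of a function is the function of $(z,y)\in(\mathbb R^2)^k\times\mathbb R^m$ obtained by substituting $x_i=|z_i|^2/4$. For a Delzant polytope this is the pullback to the toric manifold. For non-integer $s>0$, $C^s$ denotes the Hölder class of order $s$.

**Theorem B.** *Let $u$ be the solution in Theorem A and let $p$ be a simple point. The following hold near $p$, up to the boundary.*

1. *For every non-integer $s>0$, the lift of $f$ is $C^s$ if and only if the lift of $v$ is $C^{s+2}$.*
2. *$f$ is $C^\infty$ if and only if $v$ is, and $f$ is real analytic if and only if $v$ is.*
3. *If $f\in C^\alpha$ with $0<\alpha<1$, then $v\in C^{1,\alpha}$.*

**Theorem C (sharpness).**

1. *Fix $f$ as in Theorem A, vanishing at the vertices, and let $p$ be a vertex with $\nu$ edges. Then $(v(p+tx)-v(p))/t$ converges as $t\downarrow0$. The function $v$ is differentiable at $p$ exactly when the vertex values lie in a certain affine subspace of codimension $\nu-n$. So on every non-simple polytope, $v\notin C^1(\overline P)$ for generic vertex values, even when $f=0$.*
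2. *For every $P$ and every concave non-Dini modulus $\omega$, there is an $f$ with modulus $\omega$, vanishing at the vertices, for which no solution has $v$ Lipschitz.*
3. *Uniqueness fails if $o(t\log(1/t))$ is replaced by $O(t\log(1/t))$.*

Theorems A and B contain the theorem of [HS], and our proof does not use it. They extend the Hessian comparison and the $C^{1,\alpha}$ regularity of [BST] to all dimensions. To my knowledge, the non-simple case is new, and the Dini threshold, the full scale in B(1) and analyticity are new even for polygons.

The idea for Theorem A is to impose the equation on all faces at once. A single barrier then controls the blow-ups at a face of any type, and we induct on the codimension.

## 2. Tools and local models

We use the following standard results.

- **(F1)** The comparison principle, superadditivity and weak continuity for Monge–Ampère measures, and the equivalence of Alexandrov and viscosity solutions for continuous positive right-hand sides [Gu, Ch. 1]. On a bounded convex domain, the Dirichlet problem with finite measure is solvable if the boundary data have a continuous convex extension [Ha].
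- **(F2)** If $\log\det D^2w$ is locally bounded, a contact set of $w$ with a supporting plane is either a point or has no extreme point in the open domain [C2].
- **(F3)** If $w$ is strictly convex and $g=\log\det D^2w$ is Dini, then $w\in C^2$. Locally, $D^2w$ is bounded above and below in terms of $\sup|w|$, $\sup|g|$, the modulus of $g$ and the modulus of strict convexity of $w$. For $g\in C^\alpha$ there is a corresponding $C^{2,\alpha}$ estimate [C3, JW].
- **(F4)** The Krylov–Safonov Harnack inequality [GT, Ch. 9].
- **(F5)** Smooth solutions of analytic nonlinear elliptic systems are analytic [M].
- **(F6)** (Bernstein) A continuous function on a box whose second differences of step $b$ in each coordinate direction are uniformly $O(b^{1+\alpha})$, $0<\alpha<1$, is $C^{1,\alpha}$. See [N, Ch. 5] for $\mathbb R^n$. A box reduces to this case by higher-order reflection.

A *model of codimension $k$* is a pair
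$$X=\Gamma\times\mathbb R^m,\qquad U=U_\Gamma(x)+\tfrac12|y|^2,\qquad U_\Gamma=\sum_{j=1}^N\lambda_j\log\lambda_j .$$
Here the $\lambda_j$ are nonzero linear forms spanning $(\mathbb R^k)^*$, and $\Gamma=\{\lambda_j\ge0\ \forall j\}$ has nonempty interior. We allow $k=0$ or $m=0$. Put $\rho=\sum\lambda_j$, which is comparable to $|x|$ on $\Gamma$. Then
$$U_\Gamma(tx)=tU_\Gamma(x)+\rho(x)\,t\log t,\qquad \rho\log(\rho/N)\le U_\Gamma\le\rho\log\rho. \tag{3}$$
On any face of $\Gamma$ other than $\{0\}$, the Hessian $G$ of $U_\Gamma$ at $x$ satisfies $G(x,\cdot)=d\rho$. Hence
$$\det(G+\kappa\,d\rho^2/\rho)=(1+\kappa)\det G\qquad(\kappa\in\mathbb R). \tag{4}$$

From now on $(X,U)$ is either a model or $(\overline P,u_0)$. *Faces* are relatively open and include the interior. Let $\det_Fu$ be the determinant of the Hessian $D_F^2u$ of $u|_F$, taken to be $1$ if $F$ is a point. A *facewise solution with datum $f$* is a continuous convex function, on $X$ or on a relatively open convex subset, such that
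$$\det\nolimits_Fu=e^f\det\nolimits_FU\quad\text{on every face }F$$
in the Alexandrov sense. At a vertex this means $f=0$. In a model, the rescaling
$$u\mapsto t^{-1}u(tx,y_0+\sqrt t\,y)-\rho(x)\log t \tag{5}$$
fixes $U$ up to an affine function. So it preserves facewise solutions, the new datum being $f(tx,y_0+\sqrt t\,y)$.

**Lemma 1.** *Let $p\in X$ lie in a face of codimension $k$. In suitable affine coordinates centred at $p$, $X$ agrees near $p$ with a model $(X_p,U_p)$ of codimension $k$. Near $p$, the function $U-U_p$ is analytic, the Hessians of $U$ and $U_p$ are comparable, and there is a single Lipschitz function $g$ with $\det_FU=e^g\det_FU_p$ on all faces. If $p$ is simple, $g$ is analytic.*

*Proof.* Place the face of $p$ in $\{x=0\}$, and let the $\lambda_j$ be those affine functions in the definition of $U$ that vanish at $p$. Then $S=U-U_p$ is analytic near $p$. Both Hessians are at least $cI$ and their difference is bounded, so they are comparable.

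Write $G=D^2U_\Gamma=A^TWA$, where $A$ has rows $\lambda_j$ and $W=\operatorname{diag}(1/\lambda_j(x))$. By Cramer's rule and Cauchy–Binet, $G^{-1}A^TWb$ is a convex combination of the vectors $A_J^{-1}b_J$, where $A_J$ runs over the invertible $k\times k$ submatrices of $A$. So the vectors $G^{-1}\lambda_j/\lambda_j(x)$ are bounded, a classical fact about weighted least squares (cf. [St]). Therefore
$$\partial_\xi G^{-1}=\sum_j\lambda_j(\xi)\big(G^{-1}\lambda_j/\lambda_j(x)\big)^{\otimes2}$$
is bounded, and $Z=(D^2U_p)^{-1}$ extends to a Lipschitz function on $X_p$.

We have $\langle Z\eta,\eta\rangle=\sup_\xi\,(2\eta\cdot\xi-D^2U_p(\xi,\xi))$. As we approach a face $F$, the terms $\lambda_j(\xi)^2/\lambda_j(x)$ with $\lambda_j|_F=0$ force $\xi$ to be tangent to $F$. So $Z=\iota(D^2_FU_p)^{-1}\iota^T$ on $F$, where $\iota$ is the inclusion of the tangent space. Consequently
$$\det\nolimits_FU/\det\nolimits_FU_p=\det(I+ZD^2S).$$
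The right side is independent of $F$, Lipschitz, and positive at $p$. At a simple point, $Z=\operatorname{diag}(x_1,\dots,x_k,1,\dots,1)$. ∎

## 3. Facewise solutions

**Lemma 2.** *If $f$ is continuous, every admissible solution of (1) is a facewise solution.*

*Proof.* A facet $F$, with the restrictions of the $l_i$ not vanishing on it, is a polytope of the same kind. By induction it suffices to derive the equation on $F$. Take coordinates $(x,y)$ centred at a point of $F$, where $x$ is the sum of the $l_i$ vanishing on $F$. Then $u_0-x\log x$ is smooth nearby. With $\varphi=u(0,\cdot)$,
$$u=x\log x+\varphi(y)+o(x\log(1/x)),\qquad\det D^2u=g/x,$$
where $g$ is continuous and $g(0,y)=e^f\det D_y^2u_0(0,y)$.

Suppose a uniformly convex quadratic $q$ touches $\varphi$ strictly from above at $0$, with $\det D^2q<g(0)$. Choose $a>1$ and a cylinder $\{0\le x\le\delta,\ |y|\le r\}$ on which $a\det D^2q<g$. Put $\Phi=q+ax\log x+Bx$. Taking $\delta$ small and then $B$ large gives $u\le\Phi$ on the boundary of the cylinder, hence inside by comparison. But $u(x,0)>\Phi(x,0)$ for small $x>0$, because $a>1$. This is a contradiction.

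Touching from below is treated in the same way, with $0<a<1$ and $-B$ in place of $B$. So $\det D^2\varphi=g(0,\cdot)$ in the viscosity sense. If $n=1$, the argument with $\det D^2q=1$ gives $g(0)=1$, that is, $f=0$ at the endpoint. ∎

Call $\varphi$ *superlinear* if $\varphi(p)/|p|\to\infty$ as $|p|\to\infty$. On bounded sets this is no condition. The next lemma adapts [HS, Appendix B] and a barrier of Rubin [Ru].

**Lemma 3.** *Let $F$ be a face of positive dimension.*

*(a) Let $\varphi\in C(\partial F)$ be superlinear and convex on each closed face of $\partial F$. For $p\in\partial F$ and $\varepsilon>0$ there is an affine $\ell$ with $\ell\le\varphi$ on $\partial F$ and $\ell(p)=\varphi(p)-\varepsilon$.*

*(b) If $Q=F\cap(-R,R)^n$ is nonempty, there is a concave $b\in C(\overline Q)$, vanishing on $\partial Q$, with $\det_F(-b)\ge\det_FU$ in $Q$.*

*Proof.* (a) Let $F'$ be the face containing $p$, and let $\ell_0$ support $\varphi|_{\overline{F'}}$ at $p$. Let $\sigma$ be affine, nonnegative on $\overline F$, and zero there exactly on $\overline{F'}$. The set $\{\varphi\le\ell_0-\varepsilon\}$ is compact and misses $\overline{F'}$. So $\ell=\ell_0-\varepsilon-C\sigma$ works for large $C$.

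(b) Let $m_1,\dots,m_M$ be the affine functions in the definition of $U$ that do not vanish on $F$, together with $R\pm$ each coordinate. Then $D_F^2U\le C\sum dm_i^2/m_i$. For $b=(\prod m_i)^\beta$ with $\beta=1/(2nM)$, Cauchy–Schwarz gives
$$-D^2b\ge\tfrac\beta2\,b\sum dm_i^2/m_i^2 .$$
Let $\mu=\max_J\prod_{j\in J}m_j^{-1}$, over those $J$ for which $(dm_j)_{j\in J}$ is a basis on $F$. By Cauchy–Binet, $\det_FU\le C\mu$ and $\det_F(-b)\ge c\,b^{\dim F}\mu^2$. Also $\mu\ge c/m_i$ for every $i$, so $b^{\dim F}\ge c\mu^{-1/2}$. A large multiple of $b$ therefore works. ∎

**Lemma 4.** *If $f\in C(\overline P)$ vanishes at the vertices, there is a unique facewise solution on $\overline P$ with given vertex values $\gamma_p$. It is bounded in terms of the $l_i$, $\sup|f|$ and $\max|\gamma_p|$.*

*Proof.* We induct on the dimension of a face $F$. Let $\varphi$ be the function already constructed on $\partial F$, and let $\hat\varphi$ be the supremum of its affine minorants. It is lower semicontinuous, and equals $\varphi$ on $\partial F$ by Lemma 3(a). It is also upper semicontinuous, like every finite convex function on a polytope [Ro, Theorem 10.2].

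Solve the Dirichlet problem with data $\varphi$ and with the measure restricted to increasing compact sets exhausting $F$. The solutions decrease, and lie between $\hat\varphi-Cb$ and $\hat\varphi$ by Lemma 3(b). Their limit is the required solution. Uniqueness follows by comparison on each face. ∎

**Lemma 5.** *A superlinear facewise solution on $X$ with Dini datum is strictly convex and $C^2$ on every face.*

*Proof.* We induct on $\dim F$. By (F3), it suffices to prove strict convexity. If this fails, some supporting function $\ell$ of $u|_F$ has a contact set with more than one point. This set is compact in $\overline F$, so by (F2) it contains a point $p\in\partial F$.

Let $F'$ be the face containing $p$, let $d=\dim F'$, and let $F''\subset\overline F$ be a face having $F'$ as a facet. Use coordinates $(x,y)\in[0,\infty)\times\mathbb R^d$ on $\overline{F''}$ centred at $p$. Near $p$, the function $w=u-\ell$ satisfies
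$$w\ge0,\qquad w(0,y)\le C|y|^2,\qquad\det D^2w\ge c/x,$$
where the middle bound comes from the induction hypothesis.

Let $a=\lim_{x\downarrow0}w(x,0)/x$. By convexity,
$$w(\tau x,0)\le\tfrac12w(2\tau x,2\tau y)+\tfrac12w(0,-2\tau y)\le\tau w(x,y)+C\tau^2 .$$
Thus $w\ge ax$, and we may replace $w$ by $w-ax$. Convexity then gives $0\le w\le o(x)+C|y|^2$.

Fix $\varepsilon>0$. For small $t$ and $r=\sqrt{\varepsilon t}$, we have $0\le w\le C\varepsilon t$ on $[0,3t]\times[-2r,2r]^d$. On $[t,2t]\times[-r,r]^d$, subgradients therefore have $x$-component $O(\varepsilon)$ and $y$-component $O(r)$. So the Monge–Ampère mass of this box is at most $C\varepsilon r^d$. By the equation it is at least $cr^d$, a contradiction for small $\varepsilon$. ∎

**Lemma 6.** *Let $u_j$ be facewise solutions on sets exhausting $X$, whose data converge locally uniformly. Suppose $\Psi_-\le u_j\le\Psi_+$, where $\Psi_\pm\in C(X)$ and $\Psi_-$ is superlinear. Then a subsequence converges locally uniformly on $X$ to a facewise solution.*

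*Proof.* Pass to a subsequence converging locally uniformly in each face, to $u$ say. The equations pass to the limit. We show by induction on $\dim F$ that $u_j(p_j)\to u(p)$ whenever $\overline F\ni p_j\to p$. This gives both continuity of $u$ and locally uniform convergence on $\overline F$. Only the case $p\in\partial F$ needs proof.

Since $\overline F$ is a cone near $p$, we can write $p_j=(1-t_j)p+t_jp_j'$ with $p'_j\in\overline F$ bounded and $t_j\to0$. Convexity gives $\limsup u_j(p_j)\le u(p)$.

By Lemma 3(a), there is an affine $\ell\le u-\varepsilon$ on $\partial F$ with $\ell(p)=u(p)-2\varepsilon$. Take $R>|p|$ so large that $\Psi_-\ge\ell$ outside $(-R,R)^n$, and let $Q=F\cap(-R,R)^n$. By induction, $u_j\ge\ell$ on $\partial Q$ for large $j$. Hence $u_j\ge\ell-Cb$ in $Q$, and $\liminf u_j(p_j)\ge u(p)-2\varepsilon$. ∎

## 4. Proof of Theorem A

We work in a model, under the following hypothesis.

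> **(H)** The $u_j$ are facewise solutions in a fixed neighbourhood of $0$ and are $C^2$ on each face. Their data $f_j$ are uniformly bounded and have a common Dini modulus. The $u_j$ converge uniformly to a function that is strictly convex on $\{x=0\}$.

Put $\varphi_j=u_j(0,\cdot)$. These functions have a common modulus of strict convexity and solve $\det D^2\varphi_j=e^{f_j(0,\cdot)}$. By (F3) there are $r$ and $K$ with $K^{-1}I\le D^2\varphi_j\le KI$ for $|y|\le3r$.

The next lemma adapts the two-step barriers of [HS] to general cones. Because we compare on all faces at once, we need no regularity estimate for the boundary values.

**Lemma 7.** *Under (H), with $k\ge1$, there are $\delta,C>0$ independent of $j$ such that*
$$|u_j-U_\Gamma(x)-\varphi_j(y)|\le C\rho(x)\qquad(\rho\le\delta,\ |y|\le r).$$

*Proof.* We drop the index $j$.

*Step 1.* Let $|y_0|\le2r$ and let $T$ be the tangent plane of $\varphi$ at $y_0$. On $\{\rho\le\delta,\ |y|\le3r\}$, with $\delta\le1/e$, consider
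$$\Phi=\tfrac12(\varphi+T)+AU_\Gamma-B\rho,\qquad A=2^{m+1}e^{2\sup|f|}.$$
Here $U_\Gamma\le0$. On $\{x=0\}$ we have $\Phi\le u$. On $\{|y|=3r\}$ we have $\varphi-T\ge r^2/(2K)$, so $\Phi\le u$ there for small $\delta$, by equicontinuity. On $\{\rho=\delta\}$ we have $\Phi\le u$ if $B=2\sup|u|/\delta$.

A negative minimum of $u-\Phi$ would thus be a local minimum in a face $F\not\subset\{x=0\}$. This is impossible, since $\det_F\Phi>\det_Fu$ on such faces. So $u\ge\Phi$, and at $y=y_0$ this reads $u\ge\varphi+AU_\Gamma-B\rho$. Convexity along rays gives $u\le\varphi+B\rho$. By (3),
$$|u-U_\Gamma-\varphi|\le A_1\rho\log(1/\rho)\qquad(\rho\le\delta,\ |y|\le2r). \tag{6}$$

*Step 2.* Choose a Dini modulus $\omega$ with $\omega(t)\ge t^{1/4}$ and $|f(x,y)-f(0,y)|\le\omega(\rho)$. Define $\tau$ by $\tau(0)=0$ and $\tau'(t)=\int_t^1\omega(s)\,ds/s$. Then $0<\tau(t)\le Ct$ on $(0,1)$. Let $\chi(y)\ge0$ be smooth, equal to $0$ for $|y|\le r$ and to $1$ for $|y|=2r$. Put
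$$\Psi=A_1\chi(y)\rho\log(1/\rho)+B'\tau(\rho).$$
The mixed terms of $D^2\Psi$ are at most $\rho^{-3/4}d\rho^2+C\rho^{1/2}|dy|^2$. Therefore
$$D^2\Psi\le-\kappa\,d\rho^2/\rho+\eta D^2\varphi,\qquad\kappa=(B'-1)\omega(\rho),\quad\eta=C\rho^{1/2},$$
with $C$ independent of $B'$. Decrease $\delta$ so that $\eta\le1/2$.

We claim that $|u-U_\Gamma-\varphi|\le\Psi$ on $\{\rho\le\delta,\ |y|\le2r\}$ for large $B'$. This holds on $\{x=0\}$, on $\{|y|=2r\}$ by (6), and on $\{\rho=\delta\}$ for large $B'$. Elsewhere we compare Hessians within a face and use (4). At a negative minimum of $u-U_\Gamma-\varphi+\Psi$ we would have
$$e^{\omega(\rho)}\ge(1+\kappa)(1-\eta)^m .$$
At a positive maximum of $u-U_\Gamma-\varphi-\Psi$, using $D_F^2u>0$, we would have
$$e^{-\omega(\rho)}\le(1-\kappa)(1+\eta)^m .$$
Either inequality gives $\kappa\le C\omega(\rho)$, which is false for large $B'$. This proves the claim, and $\Psi\le C\rho$ for $|y|\le r$. ∎

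**Proposition 8.** *Under (H), let $p_j\to0$ be interior points. Then $\nabla(u_j-U)(p_j)$ is bounded, and $D^2u_j(p_j)$ is comparable to $D^2U(p_j)$ uniformly in $j$.*

*Proof.* We induct on $k$, for all models at once. The case $k=0$ is (F3). Let $k\ge1$. It suffices to obtain the bounds along a subsequence of any given subsequence.

Write $p_j=(x_j,y_j)$ and $t_j=\rho(x_j)$, and put
$$\tilde u_j(x,y)=\frac{u_j(t_jx,y_j+\sqrt{t_j}\,y)-\varphi_j(y_j)-\sqrt{t_j}\,\nabla\varphi_j(y_j)\cdot y}{t_j}-\rho(x)\log t_j .$$
These are facewise solutions. Their data have a common Dini modulus and, along a subsequence, converge to a constant. By Lemma 7, on sets exhausting $X$,
$$U_\Gamma-C\rho+\tfrac1{2K}|y|^2\le\tilde u_j\le U_\Gamma+C\rho+\tfrac K2|y|^2 .$$
The lower bound is superlinear by (3). By Lemmas 6 and 5, a subsequence converges locally uniformly on $X$ to a function that is strictly convex on every face.

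We may assume that $\tilde p_j=(x_j/t_j,0)$ converges to a point $p$. Since $\rho(p)=1$, the face of $p$ has codimension less than $k$. By Lemma 1, the $\tilde u_j$ satisfy (H) in the model at $p$. The induction hypothesis and Lemma 1 give the required bounds for $\tilde u_j$ at $\tilde p_j$.

The Hessian comparison and $\nabla_x(u_j-U)$ are unchanged by the rescaling. Finally, $\nabla_yu_j(p_j)=\nabla\varphi_j(y_j)+\sqrt{t_j}\,\nabla_y\tilde u_j(\tilde p_j)$ is bounded. ∎

*Proof of Theorem A.* Lemma 2 shows that $f$ must vanish at the vertices. Together with Lemma 4, it gives uniqueness. It remains to prove (2) for the facewise solution of Lemma 4, which is $C^2$ on each face by Lemma 5.

If no uniform $K$ exists, there are such solutions $u_j$, with the same $\omega$ and bounded vertex values, for which (2) fails with $K=j$ at a point $p_j$. We may assume $p_j\to p\in\overline P$. By Lemmas 6, 5 and 1, a subsequence satisfies (H) in the model at $p$. This contradicts Proposition 8. ∎

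## 5. A barrier, and the proof of Theorem C

In a model, let $u_1,u_2$ have Hessians between $K^{-1}D^2U$ and $KD^2U$. Then
$$\log\det D^2u_1-\log\det D^2u_2=\mathcal L(u_1-u_2),\qquad\mathcal L=\operatorname{tr}(aD^2),$$
where $a=\int_0^1(tD^2u_1+(1-t)D^2u_2)^{-1}dt$ satisfies
$$K^{-1}(D^2U)^{-1}\le a\le K(D^2U)^{-1}. \tag{7}$$

**Lemma 9.** *If $k\ge2$, there is $H\in C(X)$, comparable to $\rho+|y|^2$, such that $\mathcal LH^{1+\varepsilon}\le-H^\varepsilon$ in the interior, for all small $\varepsilon>0$ and all $a$ satisfying (7).*

*Proof.* Let $\Lambda=(\sum\sqrt{\lambda_j})^2$ and $G=D^2U_\Gamma$. Using $2\sqrt{\lambda_i\lambda_j}\le\rho$ and Lagrange's identity,
$$-D^2\Lambda=\frac12\sum_{i<j}\sqrt{\lambda_i\lambda_j}\Big(\frac{d\lambda_i}{\lambda_i}-\frac{d\lambda_j}{\lambda_j}\Big)^2\ge G-\frac{d\rho^2}\rho\ge0 .$$
The trace of $G-d\rho^2/\rho$ with respect to $G$ is $k-1\ge1$. Also $d\Lambda^2\le N\Lambda G$. So for large $A$, the function $H=A\Lambda+|y|^2$ satisfies $\mathcal LH\le-2$ and $a(dH,dH)\le CH$. Take $\varepsilon\le1/C$. ∎

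*Proof of Theorem C.* (1) Use the model at $p$, and let $w=u-U_\Gamma$. It differs from $v$ by a smooth function. Along an edge, $v''=(e^f-1)u_0''$ is integrable by the Dini condition. So $w$ has a derivative at $p$ along each edge.

The functions $(w(tx)-w(0))/t$ are uniformly Lipschitz. For any subsequential limit $w_1$ as $t\to0$, the function $U_\Gamma+w_1$ is a facewise solution on $\Gamma$ with datum $0$. It is $C^2$ on faces by Lemma 5. Its Hessian on each face is comparable to that of $U_\Gamma$, since convexity of $CU_\Gamma-u$ and $u-C^{-1}U_\Gamma$ passes to limits and to faces.

Two limits $w_1,w_2$ agree on the edges. Suppose they agree on $\partial F$, where $\dim F\ge2$. Since $|w_1-w_2|\le C\rho$, Lemma 9 on $\overline F$ and the maximum principle give $|w_1-w_2|\le\eta H^{1+\varepsilon}$ for every $\eta>0$. By induction $w_1=w_2$, so the full limit exists.

If the edge derivatives are the values of one linear form, the same argument applies with that form as $w_2$. Thus $v$ is differentiable at $p$ exactly when its $\nu$ edge derivatives lie in the $n$-dimensional subspace of $\mathbb R^\nu$ given by linear forms. Integrating the equation on an edge $[p,q]$ gives $\partial_{q-p}v(p)=\gamma_q-\gamma_p+c_q$, with $c_q$ independent of the vertex values. This affine map to $\mathbb R^\nu$ is onto, so the codimension is $\nu-n$.

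(2) Take $f=\omega(\operatorname{dist}(\cdot,\text{vertices}))$. If $v$ were Lipschitz, Lemma 2 would give $v''\ge c\,\omega(t)/t$ near the end of an edge. Then $v'$ would be unbounded.

(3) Let $\psi(t)=t\log t+(1-t)\log(1-t)$. On the unit square, $a\psi(x_1)+a^{-1}\psi(x_2)$ solves (1) with $f=0$ and zero vertex values, for every $a>0$. ∎

## 6. A first estimate at simple points

From now on $\Gamma=[0,\infty)^k$ and $\lambda_i=x_i$. We write $u=U+w$.

**Proposition 10.** *Let $u$ be a facewise solution in a neighbourhood $O$ of $0$, of class $C^2$ on each face, with*
$$\|f\|_{C^\alpha}+\|w\|_{C^{0,1}}\le K,\qquad K^{-1}D^2U\le D^2u\le KD^2U .$$
*Then the lift of $w$ is bounded in $C^{2+\varepsilon}$ near $0$. The exponent, the neighbourhood and the bound depend only on $k,m,K,\alpha,O$.*

*Proof.* We induct on $k$, for all $m$. The case $k=0$ is (F3). The hypotheses pass to faces, and we may assume $\alpha\le1/4$.

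*Step 1.* For small $y_0$, let $q$ be the second-order Taylor polynomial of $w(0,\cdot)$ at $y_0$, and put $d^2=\rho+|y-y_0|^2$. We find a polynomial $\pi_{y_0}=q(y)+\sum c_ix_i$ with
$$|w-\pi_{y_0}|\le Cd^{2+\varepsilon}. \tag{8}$$
Translate so that $y_0=0$.

Suppose $k\ge2$. By induction, (8) holds on each facet $\{x_j=0\}$, with $c_i$ the derivative of $w$ at $0$ along the $x_i$-axis. Comparing $u$ with $U+\pi_0$ gives $|\mathcal L(w-\pi_0)|=|f-f(0)|\le Cd^\alpha$. Lemma 9 and the maximum principle give (8), with a smaller $\varepsilon$.

Suppose $k=1$. We follow Krylov's boundary argument (cf. [GT, Theorem 9.31]). Comparing $u$ with $x\log x+u(0,y)$ shows that $E=w-w(0,y)$ satisfies $|E|\le Kx$ and $|\mathcal LE|\le Cx^\alpha$. Put $B_r^+=\{0<x<r^2,\ |y|<r\}$. We claim that for some $\sigma,c>0$,
$$V\ge0\ \text{ and }\ |\mathcal LV|\le\sigma x^\alpha\ \text{ in }B_2^+,\quad V(1,0)\ge\tfrac12\quad\Longrightarrow\quad V\ge cx\ \text{ in }B^+_{1/2}.$$
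Indeed, for a small $\delta$, the function $\psi=x(1-2|y|^2)+x^{1+\alpha}$ satisfies
$$\mathcal L\psi\ge2c_1x^\alpha-C\sqrt x\ge c_1x^\alpha\quad\text{on }\{x\le\delta,\ |y|\le1\}.$$
On this set $\psi\le2$, and $\psi\le0$ where $x=0$ or $|y|=1$. For small $\sigma$, (F4) gives $V\ge c_2$ on $\{\delta\le x\le1,\ |y|\le1\}$. If also $\sigma<c_1c_2/2$, the maximum principle gives $V\ge c_2\psi/2$ for $x\le\delta$. The claim follows.

Let $\Omega(r)$ be the oscillation of $E/x$ on $B_r^+$. Rescale $E-x\inf_{B_{2r}^+}(E/x)$ and $x\sup_{B_{2r}^+}(E/x)-E$ to $B_2^+$, and divide by $\Omega(2r)$. Unless $\Omega(2r)\le Cr^{2\alpha}$, the claim applies to one of them. Hence
$$\Omega(r/2)\le(1-c)\Omega(2r)+Cr^{2\alpha},$$
and so $\Omega(r)\le Cr^\varepsilon$. Together with $w(0,\cdot)\in C^{2,\alpha}$, this proves (8).

*Step 2.* Let $w_t=t^{-2}(w-\pi_{y_0})(t^2x,y_0+ty)$. On bounded sets, $|w_t|\le Ct^\varepsilon$ and both $\nabla_xw_t$ and $D_y^2w_t$ are bounded. So the $w_t$ are uniformly Lipschitz. The function $U+w_t+\frac12D^2q(y,y)$ differs from a rescaling (5) of $u$ by an affine function. It therefore satisfies our hypotheses uniformly in $t$.

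Every point of the compact set $\{\rho=1,\ y=0\}$ lies in a face of codimension less than $k$. By Lemma 1 and induction, the lift of $w_t$ is bounded in $C^{2+\varepsilon'}$ in a fixed neighbourhood of $\{|z|=2,\ y=0\}$. By interpolation, its $C^{2+\beta}$ norm there is at most $Ct^\beta$, for some small $\beta\in(0,\varepsilon]$. Scaling back, the lifts satisfy, for $z\neq0$,
$$|D^2w(z,y_0)-D^2\pi_{y_0}|\le C|z|^\beta,\qquad[D^2w]_{C^\beta(B_{c|z|}(z,y_0))}\le C .$$
Comparing (8) at two points gives $|D^2\pi_{y_0}-D^2\pi_{y_1}|\le C|y_0-y_1|^\varepsilon$. These three bounds show that $D^2w$ is uniformly $C^\beta$ off $\{z=0\}$. That subspace has codimension at least two and $w$ is continuous, so $w\in C^{2+\beta}$. ∎

## 7. The linearized operator

We identify functions with their lifts. Lifts are *invariant*, meaning unchanged by rotations in each $z_i$-plane. Let $\Delta_i$ be the Laplacian of that plane and $\Pi_i$ the orthogonal projection onto it. Let $\Delta$ be the Laplacian of $\mathbb R^{2k+m}$. Write $\partial_i=\partial/\partial x_i$ and $\partial_S=\prod_{i\in S}\partial_i$ for $S\subset\{1,\dots,k\}$. On invariant functions $\Delta_i=\partial_i\,x_i\,\partial_i$, so
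$$\partial_iw=\frac{2z_i\cdot\nabla_{z_i}w}{|z_i|^2}=\int_0^1(\Delta_iw)(\dots,\sqrt\tau z_i,\dots)\,d\tau. \tag{9}$$
Thus $\partial_i$ maps invariant $C^{s+2}$ functions boundedly to invariant $C^s$ functions, on the whole space and on balls centred at $0$. Define
$$Mw=D^2_{z,y}w-\tfrac12\sum(\partial_iw)\Pi_i,\qquad Lw=\operatorname{tr}Mw=\Delta w-\sum\partial_iw .$$
In polar frames, the angular rows and columns of $Mw$ vanish. The remaining block is $Z^{1/2}D^2_{x,y}w\,Z^{1/2}$, where $Z=\operatorname{diag}(x_1,\dots,x_k,1,\dots,1)$. So near a simple point, (1) becomes
$$\det(I+Mw)=h, \tag{10}$$
where $w-v$ and $\log h-f$ are analytic by Lemma 1.

At a maximum of an invariant $C^2$ function $V$, we have $MV\le0$ and $\partial_iV\le0$. Indeed, if $z_i\ne0$ then $\partial_iV=0$. If $z_i=0$, then $\partial_iV=\Delta_iV$ and the $z_i$-rows of $MV$ vanish. Applying this to $V-\eta(|z|^2+|y|^2)$ and letting $\eta\to0$ gives
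$$\sup V\le\sup\Big(V-\operatorname{tr}(aMV)-\sum\beta_i\partial_iV\Big) \tag{11}$$
for bounded invariant $V\in C^2$, bounded matrix fields $a\ge0$, and constants $\beta_i\ge0$.

The operator $L$ is a Kimura operator. Epstein and Mazzeo [EM] developed a Schauder theory for these, using a different scale of higher-order spaces. We prove directly the version we need. The use of lifts and mixed derivatives is suggested by the equation for $\partial_1\cdots\partial_kv$ in [HS].

**Lemma 11.** *For non-integer $s>0$, the map $1-L:C^{s+2}_{\rm inv}(\mathbb R^{2k+m})\to C^s_{\rm inv}(\mathbb R^{2k+m})$ has a bounded inverse $R$. Moreover $\|Rg\|_\infty\le\|g\|_\infty$, and $(1-\Delta)^{k+1}Rg=0$ on any open set where $g$ vanishes.*

*Proof.* Injectivity and the sup bound follow from (11). For existence, first let $g$ be invariant with all derivatives bounded. Define $w_S$ by descending induction on $S$ through
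$$(1-\Delta)w_S=\partial_Sg-\sum_{i\notin S}w_{S\cup\{i\}} .$$
We have $\partial_j\Delta=(\Delta+\partial_j)\partial_j$. If $j\notin S$ and $\partial_jw_{S\cup\{i\}}=w_{S\cup\{i,j\}}$ for all $i\notin S\cup\{j\}$, it follows that
$$(1-\Delta-\partial_j)(\partial_jw_S-w_{S\cup\{j\}})=0 .$$
By (11) and descending induction, $\partial_jw_S=w_{S\cup\{j\}}$ whenever $j\notin S$. Hence $(1-L)w_\emptyset=g$. Solving the recursion gives
$$Rg=w_\emptyset=\sum_S(-1)^{|S|}|S|!\,(1-\Delta)^{-|S|-1}\partial_Sg. \tag{12}$$

Let $P_l$, $l\ge0$, be radial Littlewood–Paley projections, so that $\|g\|_{C^s}$ is comparable to $\sup_l2^{ls}\|P_lg\|_\infty$. We claim that
$$\|P_l\partial_Sg\|_\infty\le C\,4^{l|S|}\|g\|_\infty. \tag{13}$$
By scaling, it suffices to bound $\int\psi\,\partial_Sg$, where $\psi$ is the rotation average of a translate of a fixed Schwartz function. Lebesgue measure pushes forward to a constant multiple of $dx\,dy$. Integrating by parts in $x_i$ for $i\in S$, boundary terms included, gives
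$$\Big|\int\psi\,\partial_Sg\Big|\le2^{|S|}\|g\|_\infty\int|\partial_S\psi| .$$
By (9), $|\partial_S\psi|\le C|D^{|S|}\psi|\prod_{i\in S}|z_i|^{-1}$. Since $|z_i|^{-1}$ is uniformly locally integrable in $\mathbb R^2$, the last integral is bounded independently of the translate. This proves (13).

By the integral formula in (9), $\partial_i$ preserves the property of having Fourier support in a given ball centred at $0$. So in $P_l\partial_Sg$ we may replace $g$ by $g-\sum_{j\le l-3}P_jg$. Then (13) gives
$$\|P_l\partial_Sg\|_\infty\le C\,2^{l(2|S|-s)}\|g\|_{C^s}.$$
With (12), this yields $\|Rg\|_{C^{s+2}}\le C\|g\|_{C^s}$. The last assertion of the lemma also follows from (12). The general case follows by radial mollification. ∎

## 8. Proof of Theorem B

By (10), each stated regularity of $v$ implies the corresponding regularity of $f$. We prove the other direction.

In all cases $f$ is Hölder continuous near $p$. By Theorem A and Proposition 10, the lift of $w$ is $C^{2+\varepsilon}$ for all small $\varepsilon>0$. Choose the coordinates $y$ so that $D_y^2u(p)=I$, and subtract an affine function of $(x,y)$ from $w$. Then the lift of $w$ vanishes to second order at $0$, and $Mw(0)=0$.

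Let $\chi$ be a radial cutoff equal to $1$ on $B_2$, and put
$$W=\chi\,t^{-2}w(tz,ty),\qquad h_t=h(tz,ty).$$
Then $\det(I+MW)=h_t$ in $B_2$. Given $\delta>0$, we have $\|W\|_{C^{2+\varepsilon}}\le\delta$ for small $t$.

### 8.1. Proof of B(1)

Take $\varepsilon<s$. It suffices to show that if $\sigma\in(\varepsilon,s]$ is not an integer and $w\in C^\sigma$ near $0$, then $w\in C^{\sigma+2}$ near $0$.

Write $\det(I+M)=1+\operatorname{tr}M+Q(M)$, where the polynomial $Q$ vanishes to second order. Put $g=(1-L)W-Q(MW)$. In $B_2$ we have $g=W+1-h_t\in C^\sigma$. For small $\delta$, the map $V\mapsto R(g+Q(MV))$ fixes $W$ and is a contraction of the ball of radius $2\delta$ in $C^{2+\varepsilon}_{\rm inv}$. So its iterates $W_j$, starting from $W_0=0$, converge to $W$.

For $\frac12\le r<r'\le1$ and $G\in C^\varepsilon_{\rm inv}$,
$$\|RG\|_{C^{\sigma+2}(B_r)}\le C\|G\|_{C^\sigma(B_{r'})}+C(r'-r)^{-\sigma-2}\|G\|_\infty .$$
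To see this, take a radial cutoff $\zeta$ supported in $B_{r'}$ and equal to $1$ on $B_{(r+r')/2}$. Apply Lemma 11 to $\zeta G$, and apply interior estimates for $(1-\Delta)^{k+1}$ to $R((1-\zeta)G)$.

The product inequality $\|ab\|_{C^\sigma}\le C(\|a\|_\infty\|b\|_{C^\sigma}+\|a\|_{C^\sigma}\|b\|_\infty)$ gives
$$\|Q(MW_j)\|_{C^\sigma(B_{r'})}\le C\delta\|W_j\|_{C^{\sigma+2}(B_{r'})}.$$
Take $r'=(1+r)/2$ and let $N_j=\sup_{1/2\le r<1}(1-r)^{\sigma+2}\|W_j\|_{C^{\sigma+2}(B_r)}$. Then $N_{j+1}\le C_\sigma\delta N_j+C'$, where $C_\sigma$ depends only on $\sigma,k,m$. Choose $\delta$ with $C_\sigma\delta\le\frac12$. The $N_j$ are then bounded, so $W\in C^{\sigma+2}(B_{1/2})$. ∎

### 8.2. Proof of B(2)

If $f$ is smooth, apply B(1) for every $s$ at every point near $p$. By (9), all $(x,y)$-derivatives of $w$ are continuous up to the boundary.

Now let $f$ be analytic. We show that the lifts of the $2^k$ functions $w_S=\partial_Sw$ solve an analytic elliptic system. Let indices $a>k$ denote $y$-derivatives. The left side of (10) is a signed sum of products
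$$\prod_{i\in J,\ i\le k}x_i\ \prod_{a\in J}\partial_a\partial_{\pi(a)}w,$$
over subsets $J\subset\{1,\dots,n\}$ and permutations $\pi$ of $J$. In such a product, an index $i\le k$ is either absent, or occurs as $x_i\partial_i^2=\Delta_i-\partial_i$ on one factor, or occurs as $x_i\,\partial_i\phi\,\partial_i\psi$ with two different factors. With the analytic vector field $\Theta_i=x_i\partial_i=\frac12z_i\cdot\nabla_{z_i}$, we have
$$\partial_i(x_i\partial_i^2\phi)=\Delta_i\partial_i\phi,$$
$$\partial_i(x_i\,\partial_i\phi\,\partial_i\psi)=\partial_i\phi\,\partial_i\psi+(\Theta_i\partial_i\phi)\,\partial_i\psi+\partial_i\phi\,(\Theta_i\partial_i\psi).$$

Apply $\partial_S$ to (10) using these rules. Each factor becomes a sum of terms $Dw_T$, where $D$ is a product of operators $\Delta_i$, $\Theta_i$, $\partial_{y_a}$. Each unit of the order of $D$ uses up one of the two original derivatives of the factor. So $D$ has order at most two. If its order is two, then $T\subset S$, and $T=S$ only if the other factors were left undifferentiated.

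We thus obtain a second-order system for $(w_S)$. It is polynomial in $z$, the unknowns and their derivatives, and it has analytic right-hand sides $\partial_Sh$. Its principal symbol is triangular with respect to inclusion.

Consider a diagonal entry of the symbol at the origin. Terms containing some $\Theta_i$ contribute nothing there. In every other term, the coefficient is a product of entries of $Z^{1/2}D^2w\,Z^{1/2}$, which vanishes at $0$ unless the product is empty. So each diagonal entry at $0$ is the symbol of $\Delta$, and the system is elliptic near $0$.

By (F5), the lift of $w$ is analytic. Its restriction to $z_i=(r_i,0)$ is a convergent power series that is even in each $r_i$. Hence it is a convergent power series in $x_i=r_i^2/4$ and $y$. ∎

### 8.3. Proof of B(3)

By B(1), the lift of $w$ is $C^{2+\alpha}$. In particular $D_y^2w$ is bounded. By (F6) and symmetry, it suffices to show that second differences of $W$ in $x_1$ of step $b$ are $O(b^{1+\alpha})$ near $0$.

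Let $W^0(z,y)=W(0,z_2,\dots,z_k,y)$ and $E_0=W-W^0$. Subtract from the logarithm of (10) its restriction to $z_1=0$. This gives
$$|\mathcal AE_0|\le C|z_1|^{2\alpha}\ \text{ in }B_2,\qquad\mathcal A=\operatorname{tr}(aM\,\cdot\,),\qquad a=\int_0^1(I+MW^0+\tau ME_0)^{-1}d\tau .$$
The matrix field $a$ is equivariant under the rotations. By taking $t$ small, we may assume $\|a-I\|_{C^\alpha}\le\delta$ on the whole space. Adding a dummy variable, we may assume $m\ge1$. For $p\in\mathbb R^{2k+m}$, let $T_r(p)$ be the $r$-neighbourhood of its orbit under the rotations.

**Lemma 12.** *Let $\delta$ be small. Let $E\in C^{2+\alpha}$ be invariant, with $|E|\le1$ and $|\mathcal AE|\le\eta\le1$ on $T_1(p)$. Then on $T_{1/8}(p)$ there is an invariant $V$ with $\|V\|_{C^4}\le C$ and $|E-V|\le C(\delta+\eta)$. The constant $C$ is independent of $p$.*

*Proof.* By Lemma 11 and perturbation, $1-\mathcal A:C_{\rm inv}^{2+\alpha}\to C_{\rm inv}^\alpha$ is invertible. The commutator of $M$ with an invariant cutoff has order one. So the usual argument with nested cutoffs and interpolation gives interior estimates on the sets $T_r(p)$, uniformly in $p$. These are $C^{2+\alpha}$ estimates for solutions of $\mathcal AV=0$, and estimates of every order for solutions of $LV=0$.

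Let $0\le\zeta\le1$ be an invariant cutoff supported in $T_{1/2}(p)$ and equal to $1$ on $T_{2/5}(p)$. Put $\mathcal KG=(1-\mathcal A)^{-1}(\zeta G)$. The function $\psi=0.7+0.2\cos(y_1-y_1(p))$ satisfies $(1-\mathcal A)\psi\ge\zeta$. By (11), $\|\mathcal KG\|_\infty\le0.9\|G\|_\infty$. By interpolation,
$$\|\mathcal KG\|_{C^{2+\alpha}}\le\tfrac12\|G\|_{C^{2+\alpha}}+C\|G\|_\infty .$$
Hence $E'=-\sum_{j\ge1}\mathcal K^j(\mathcal AE)$ converges in $C^{2+\alpha}$. It satisfies $|E'|\le9\eta$, and $\mathcal A(E-E')=0$ on $T_{2/5}(p)$.

So $E-E'$ is bounded in $C^2$ on $T_{1/3}(p)$, and $|L(E-E')|\le C\delta$ there. Repeat the construction for $E-E'$, with $L$ in place of $\mathcal A$ and a smaller cutoff. We obtain $V$ with $LV=0$ on $T_{1/4}(p)$ and $|E-V|\le C(\delta+\eta)$. ∎

We now iterate, in the manner of Caffarelli [C1]. Below, *affine* means affine in $(x,y)$, so $M$ annihilates affine functions. If $q$ is invariant with bounded $C^2$ norm on $T_{1/8}(p)$, put
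$$\ell_q=q(p)+\sum_{i:\,z_i(p)\ne0}\partial_iq(p)\,(x_i-x_i(p))+\nabla_yq(p)\cdot(y-y(p)).$$
Its lift has the same first-order jet at $p$ as $q$. It has bounded Hessian, because $\frac12\partial_iq$ is an eigenvalue of $D^2q$. Thus $|q-\ell_q|\le C\theta^2$ on $T_\theta(p)$ for $\theta\le1/8$, and $|\nabla\ell_q|\le C$ on $T_1(p)$.

**Claim.** *Let $\delta$ be small, $|E|\le1$ on $T_1(p)$, and $0<r\le1$.*

*(a) If $|\mathcal AE|\le1$ on $T_1(p)$, there is an affine $\ell$ with $|E-\ell|\le Cr^{1+\alpha}$ on $T_r(p)$.*

*(b) Suppose $z_1(p)=0$, $E=0$ on $\{z_1=0\}$, and $|\mathcal AE|\le|z_1|^{2\alpha}$ on $T_1(p)$. Then there is an affine $\ell$, independent of $x_1$, such that on $T_r(p)$*
$$|E-x_1\ell|\le Cr^{2+2\alpha},\qquad|\mathcal A(E-x_1\ell)|\le Cr^{2\alpha}.$$

*Proof.* We choose $\theta$ small, then $\eta$, then $\delta$. Multiply $E$ by $\eta/2$ and put $r_j=\theta^j$. Dilation about the origin maps $T_{r_j}(p)$ to $T_1(p/r_j)$ and preserves the bound on $a-I$.

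(a) Suppose $|E-\ell_j|\le r_j^{1+\alpha}$ on $T_{r_j}(p)$, starting with $\ell_0=0$. Apply Lemma 12 to $r_j^{-1-\alpha}(E-\ell_j)(r_j\,\cdot)$ and subtract $\ell_V$. The error on $T_\theta$ is at most $C(\delta+\eta+\theta^2)\le\theta^{1+\alpha}$. This defines $\ell_{j+1}$ and continues the induction.

(b) We construct $\ell_j$, with $\ell_0=0$, such that on $T_{r_j}(p)$
$$|E-x_1\ell_j|\le r_j^{2+2\alpha},\qquad|\nabla(\ell_{j+1}-\ell_j)|\le Cr_j^{2\alpha-1}.$$
Given $\ell_0,\dots,\ell_j$, summation gives $|\nabla\ell_j|\le Cr_j^{\alpha-1}$ on $T_{r_j}(p)$. By equivariance, the entries of $a$ coupling $z_1$ to the other variables vanish on $\{z_1=0\}$. They are therefore $O(\delta|z_1|^\alpha)$, and
$$|\mathcal A(x_1\ell_j)|=2|a(\nabla x_1,\nabla\ell_j)|\le C\delta\,r_j^{1+\alpha}r_j^{\alpha-1}\le\tfrac\eta2r_j^{2\alpha}.$$
So Lemma 12 applies to $r_j^{-2-2\alpha}(E-x_1\ell_j)(r_j\,\cdot)$. This function vanishes on $\{z_1=0\}$, so we may replace $V$ by $V-V|_{z_1=0}$. The latter equals $x_1q$, where $\|q\|_{C^2}\le C$ by (9). Subtracting $x_1\ell_q$ leaves an error of at most $C(\delta+\eta+\theta^4)\le\theta^{2+2\alpha}$ on $T_\theta$. Put $\ell_{j+1}=\ell_j+r_j^{2\alpha}\ell_q(\cdot/r_j)$. ∎

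Finally, let $(x,y)$ be near $0$, let $b>0$ be small, and put $r^2=x_1+2b$. Let $p'$ be a lift of $(x,y)$, and let $p$ be obtained from $p'$ by setting $z_1=0$. The three points $(x+jbe_1,y)$, $j=0,1,2$, lift into
$$T_{5b/r}(p')\subset T_{3r}(p')\subset T_{5r}(p).$$
Apply (b) to a fixed multiple of $E_0$, with radius $5r$. Then apply the rescaled form of (a) to $E_0-x_1\ell$ on $T_{3r}(p')$. At the three points, $W$ differs from a function affine in $x_1$ by at most
$$Cr^{2+2\alpha}(b/r^2)^{1+\alpha}=Cb^{1+\alpha}.$$
This is the required bound on second differences. Theorem B is proved. ∎

## References

- [BST] M. Bayrami, R. Seyyedali, M. Talebi, *Boundary estimates for the Monge–Ampère equation in the polygons with Guillemin boundary conditions*, arXiv:2506.22187.
- [C1] L. Caffarelli, *Interior a priori estimates for solutions of fully non-linear equations*, Ann. of Math. 130 (1989), 189–213.
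- [C2] L. Caffarelli, *A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity*, Ann. of Math. 131 (1990), 129–134.
- [C3] L. Caffarelli, *Interior $W^{2,p}$ estimates for solutions of the Monge–Ampère equation*, Ann. of Math. 131 (1990), 135–150.
- [EM] C. Epstein, R. Mazzeo, *Degenerate Diffusion Operators Arising in Population Biology*, Princeton University Press, 2013.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- [Gu] C. Gutiérrez, *The Monge–Ampère Equation*, Birkhäuser, 2001.
- [Ha] D. Hartenstine, *The Dirichlet problem for the Monge–Ampère equation in convex (but not strictly convex) domains*, Electron. J. Differential Equations 2006, No. 138.
- [H] G. Huang, *The Guillemin boundary problem for Monge–Ampère equation in the polygon*, Adv. Math. 415 (2023), 108885.
- [HS] G. Huang, W. Shen, *Monge–Ampère equation with Guillemin boundary condition in high dimension*, arXiv:2406.05471.
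- [JW] H. Jian, X.-J. Wang, *Continuity estimates for the Monge–Ampère equation*, SIAM J. Math. Anal. 39 (2007), 608–626.
- [M] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I*, Amer. J. Math. 80 (1958), 198–218.
- [N] S. M. Nikol'skii, *Approximation of Functions of Several Variables and Imbedding Theorems*, Springer, 1975.
- [Ro] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
- [Ru] D. Rubin, *The Monge–Ampère equation with Guillemin boundary conditions*, Calc. Var. Partial Differential Equations 54 (2015), 951–968.
- [St] G. W. Stewart, *On scaled projections and pseudoinverses*, Linear Algebra Appl. 112 (1989), 189–193.
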